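\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Irreducibility and fibrewise stability: a short proof]{Irreducibility and fibrewise stability on hyperk\"ahler twistor spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\CP}{\mathbb{CP}^1}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{kvtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $E$ be an irreducible holomorphic vector bundle on the twistor space of a compact simple hyperk\"ahler manifold. Tomberg proved that $E$ is stable on all but finitely many fibres of the twistor projection if it has rank 2 or 3, or if it is simple on one fibre. We give a short proof that handles these cases together, along with the case of prime rank due to Biswas and Tomberg. A curvature estimate and a trace along a branched cover of $\CP$ show that, on a very general fibre, $E$ is a direct sum of irreducible bundles of equal rank. Each of the hypotheses forces this sum to have a single term.
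\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A vector bundle on a projective manifold has subsheaves of every smaller rank, and deciding whether it is stable means comparing their slopes with its own. On a non-algebraic manifold, a bundle of rank $r$ may have no coherent subsheaf of rank strictly between $0$ and $r$. Such bundles are called irreducible, and they are usually hard to recognize.

Twistor spaces provide a setting in which irreducibility can be tested by K\"ahler geometry. The twistor space $\Tw(M)$ of a compact hyperk\"ahler manifold $M$ has a holomorphic projection $\pi : \Tw(M) \to \CP$ with K\"ahler fibres $M_I$. A bundle $E$ on $\Tw(M)$ is generically fibrewise stable when all but finitely many of its restrictions $E_I = E|_{M_I}$ are stable. The argument for Lemma 7.3 in \cite{KV} yields the following criterion.

\begin{kvtheorem}[Kaledin--Verbitsky]
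Every generically fibrewise stable bundle on $\Tw(M)$ is irreducible.
\end{kvtheorem}

For simple $M$, Tomberg proved the converse when $E$ has rank 2 or 3, and also when some $E_I$ has only scalar endomorphisms (Theorem 4.1 in \cite{Tomberg}). Biswas and Tomberg \cite{BT} later extended it to every prime rank. They also found counterexamples of every composite rank with $M$ a K3 surface, so some hypothesis is necessary.

The proof in \cite{Tomberg} has two parts. The first shows that fibrewise stability is Zariski open. It adapts an argument of Teleman \cite{Teleman}, and uses relative Quot and Douady spaces, Bishop's compactness theorem, and Hermitian--Einstein and Gauduchon metrics. The second constructs a subsheaf of the pullback of $E$ to a branched cover of $\Tw(M)$, and then analyses its direct image by means of modules over the meromorphic functions of the base.

Our proof needs none of these tools. In place of the first part we bound the mass of a positive current, which leaves finitely many possibilities for the first Chern class of a destabilizing subsheaf. In place of the second we \emph{add} the Pl\"ucker vectors of finitely many destabilizing subsheaves of $E_I$. The sum is in general not decomposable, but it can be made to depend rationally on $I$. Applying irreducibility to its contraction with $\Lambda^{s-1}E^*$, where $s$ is the rank of the subsheaves, shows that they generically span $E_I$. If $s$ is minimal, $E_I$ is then the direct sum of some of them, and all cases of the converse follow.

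Several ingredients are borrowed. Testing stability by decomposable tensors is taken from Section 2.2 of \cite{Teleman}, where the idea is attributed to L\"ubke. The variety $Y$ of Proposition \ref{prop:Y} and the use of a multisection of it come from \cite{Tomberg}. The finiteness in Proposition \ref{prop:finite} also follows from the properness results of \cite{Teleman} as adapted in \cite{Tomberg}; see \cite{Toma} for more general boundedness theorems. We prove it directly, by a standard estimate of pluripotential theory. The passage from a sum to a direct sum is the usual argument for semisimple modules. What we contribute is the shorter route, and in particular the combination of trace and contraction.

Section \ref{sect:prelim} fixes notation and collects classical facts. Section \ref{sect:finite} deals with destabilizing subsheaves on the fibres of $\pi$, and the theorem is stated and proved in Section \ref{sect:main}. No result of \cite{Tomberg}, \cite{BT}, \cite{Teleman} or \cite{Toma} is assumed.

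\section{Preliminaries} \label{sect:prelim}

Throughout, $(M,g)$ is a compact, connected, simply connected hyperk\"ahler manifold of complex dimension $n$. This includes all compact simple hyperk\"ahler manifolds. The unit quaternions $SU(2)$ act on $TM$ by isometries. The imaginary ones form the sphere $S^2 \cong \CP$ of \emph{induced complex structures}, and each $I \in \CP$ gives a K\"ahler manifold $M_I$ with metric $g$ and K\"ahler form $\omega_I$. The \emph{twistor space} $\Tw(M)$ is the complex manifold $M \times \CP$ whose complex structure at $(m,I)$ is $I$ on the first factor and the standard one on the second. The projection $\pi : \Tw(M) \to \CP$ and its sections $I \mapsto (m,I)$ are holomorphic. A proper closed analytic subset of $\Tw(M)$ contains only finitely many fibres $M_I$, since each such fibre is one of its irreducible components.

As $M$ is simply connected, $H^2(M,\mathbb{Z})$ is a lattice in $H^2(M,\mathbb{R})$ and $H^1(M_I,\mathcal{O}) = 0$. Hence a holomorphic line bundle on $M_I$ is determined by its first Chern class. Bundles are holomorphic unless stated otherwise, and subsheaves are coherent.

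\begin{definition}
For a torsion-free sheaf $\mathcal{F}$ of rank $s > 0$ on $M_I$, put
\[
\det \mathcal{F} = (\Lambda^s \mathcal{F})^{**}, \qquad \deg \mathcal{F} = \int_M c_1(\det \mathcal{F}) \wedge \omega_I^{n-1}.
\]
A bundle $V$ on $M_I$ is \emph{stable} if $\deg \mathcal{F}/\rk \mathcal{F} < \deg V/\rk V$ for all subsheaves $\mathcal{F} \subset V$ with $0 < \rk \mathcal{F} < \rk V$, and \emph{semi-stable} if the weak inequality holds. It is \emph{simple} if $\Hom(V,V) = \mathbb{C}$. A bundle $V$ on any connected complex manifold is \emph{irreducible} if it has no subsheaf $\mathcal{F}$ with $0 < \rk \mathcal{F} < \rk V$.
\end{definition}

\begin{definition}
A class in $H^2(M,\mathbb{Z})$ is \emph{invariant} if its harmonic representative is fixed by $SU(2)$. We write $S_0$ for the set of $I \in \CP$ such that every integral $(1,1)$-class on $M_I$ is invariant.
\end{definition}

The next lemma is well known (see \cite{V1,V2,KV}). We include the proof because it is brief.

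\begin{lemma} \label{lem:classes}
\leavevmode
\begin{enumerate}
\item[(i)] A non-invariant class has type $(1,1)$ for at most two $I$. In particular, $\CP \setminus S_0$ is countable.
\item[(ii)] An invariant class $c$ has degree zero on every $M_I$, and there is a line bundle $L$ on $\Tw(M)$ with $c_1(L_I) = c$ for all $I$.
\item[(iii)] If $I \in S_0$, every torsion-free sheaf on $M_I$ has degree zero, and a nonzero section of a line bundle on $M_I$ vanishes nowhere.
\end{enumerate}
\end{lemma}

\begin{proof}
A class has type $(1,1)$ for $I$ exactly when its harmonic representative $\eta$ is fixed by the circle $\{\cos t + I \sin t\}$. If $I' \ne \pm I$, the circles of $I$ and $I'$ generate $SU(2)$. This gives (i).

Suppose that $\eta$ is invariant. An induced complex structure anticommuting with $I$ fixes $\eta$ and sends $\omega_I$ to $-\omega_I$. So $\eta$ is pointwise orthogonal to $\omega_I$, that is, $\eta \wedge \omega_I^{n-1} = 0$. Next, give the smooth line bundle with Chern class $c$ a unitary connection with Chern form $\eta$. Its pullback to $\Tw(M)$ has curvature of type $(1,1)$, and thus defines the holomorphic bundle $L$ in (ii).

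Part (iii) follows from (ii), since a nonzero effective divisor has positive degree.
\end{proof}

For a bundle $E$ on $\Tw(M)$, the class $c_1(E_I)$ does not depend on $I$. It is therefore invariant, and
\begin{equation} \label{eq:degree}
\deg E_I = 0 \quad \text{for all } I \in \CP.
\end{equation}

We use Grauert's coherence and base change theorems (Chapter 10 of \cite{GR}) in the following form.

\begin{theorem} \label{thm:grauert}
If $V$ is a vector bundle on $\Tw(M)$, then $W = \pi_*V$ is a vector bundle on $\CP$. The restriction map from its fibre $W_I$ to $H^0(M_I,V_I)$ is injective for every $I$, and bijective for all but finitely many $I$.
\end{theorem}

Local freeness and injectivity hold here because the base is a smooth curve: $W$ is torsion-free, and a section of $V$ vanishing on $M_I$ is divisible by a local coordinate at $I$. Taking $V = E^* \otimes E$, we see that if one $E_I$ is simple, then $W$ has rank one, and all but finitely many $E_I$ are simple.

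Finally, we recall some linear algebra. Let $V$ be a vector bundle and $N$ a line bundle on a connected complex manifold, and let $s \ge 1$. A morphism $\varphi : N \to \Lambda^s V$ has a \emph{contraction}
\[
\widehat{\varphi} : N \otimes \Lambda^{s-1} V^* \longrightarrow V,
\]
which depends linearly on $\varphi$ and is nonzero if $\varphi$ is.

\begin{definition}
A nonzero morphism $\varphi : N \to \Lambda^s V$ is a \emph{monomial} if all its values are decomposable, that is, of the form $v_1 \wedge \dots \wedge v_s$.
\end{definition}

At a point where the image of a monomial $\varphi$ is spanned by $v_1 \wedge \dots \wedge v_s \neq 0$, the image of $\widehat{\varphi}$ is spanned by $v_1, \dots, v_s$. So the image sheaf of $\widehat{\varphi}$ has rank $s$. In the other direction, a subsheaf $\mathcal{F} \subseteq V$ of rank $s$ induces a monomial $\det \mathcal{F} \to \Lambda^s V$: the values are decomposable on the dense open set where $\mathcal{F}$ is a subbundle, and decomposability is a closed condition.

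\section{Boundedness of destabilizing subsheaves for the twistor projection} \label{sect:finite}

All the fibres $M_I$ have the same Riemannian metric. This allows us to estimate Chern classes on all of them at once.

\begin{proposition} \label{prop:finite}
Let $V$ be a vector bundle on $\Tw(M)$. Consider all $I \in \CP$ and all line bundles $N$ on $M_I$ that have $\deg N \ge 0$ and admit a nonzero morphism $\varphi : N \to V_I$. The resulting classes $c_1(N)$ form a finite subset of $H^2(M,\mathbb{Z})$.
\end{proposition}

\begin{proof}
Write $dd^c = \frac{\sqrt{-1}}{2\pi} \partial \bar{\partial}$. Fix a Hermitian metric on $V$, with Chern curvature $R$. By compactness of $\Tw(M)$, there is $C > 0$ such that
\[
\tfrac{\sqrt{-1}}{2\pi} \langle Rv, v \rangle \le C |v|^2 \omega_I
\]
as forms on $M_I$, for all $I$ and all vectors $v$ in $V_I$.

Given $I$, $N$ and $\varphi$, take a local holomorphic frame $e$ of $N$ and put $v = \varphi(e)$. The identity $\partial\bar{\partial} |v|^2 = \langle \nabla v, \nabla v \rangle - \langle Rv, v \rangle$ and the Cauchy--Schwarz inequality give
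\[
dd^c \log |v|^2 \ge -C \omega_I \quad \text{where } v \ne 0.
\]
If $\omega_I = dd^c \rho$ locally, then $\log |v|^2 + C\rho$ is thus plurisubharmonic away from the zeros of $v$. At the zeros it tends to $-\infty$, so it is plurisubharmonic throughout. A change of frame alters it by a pluriharmonic function. Consequently
\[
T = dd^c \log |\varphi(e)|^2 + C \omega_I
\]
is a globally defined closed positive current on $M_I$. For a smooth metric on $N$ we have $\log |\varphi(e)|^2 = \log |\varphi|^2 + \log |e|^2$, where the first term is a global integrable function and $-dd^c \log |e|^2$ represents $c_1(N)$. Hence
\[
[T] = C[\omega_I] - c_1(N), \qquad \int_M T \wedge \omega_I^{n-1} = C\, n! \Vol(M) - \deg N \le C\, n! \Vol(M).
\]

The coefficients of a positive current in a unitary frame are measures dominated by its trace measure (\cite{Demailly}, Chapter III, \S 1). So there is a constant $A$, depending only on $n$, such that every smooth $(2n-2)$-form $\beta$ satisfies
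\[
\left| \int_M T \wedge \beta \right| \le A \sup |\beta|_g \int_M T \wedge \omega_I^{n-1} \le A\, C\, n! \Vol(M) \sup |\beta|_g.
\]
The last bound is independent of $I$, $N$ and $\varphi$. Let $\beta$ run over closed forms representing a basis of $H^{2n-2}(M,\mathbb{R})$. By Poincar\'e duality, the classes $[T]$ lie in a bounded subset of $H^2(M,\mathbb{R})$. The same is true of the classes $[\omega_I]$, and therefore of the lattice points $c_1(N)$.
\end{proof}

We can now place destabilizing subsheaves in a projective family. Below, $\mathbb{P}(W)$ denotes the bundle of lines in $W$, which is a projective variety when $W$ is a nonzero vector bundle on $\CP$.

\begin{proposition} \label{prop:Y}
Let $E$ be a vector bundle on $\Tw(M)$ and let $s \ge 1$. Suppose that, for infinitely many $I$, the bundle $E_I$ has a subsheaf of rank $s$ and nonnegative degree. Then there is a line bundle $L$ on $\Tw(M)$ such that, with $W = \pi_*(L^* \otimes \Lambda^s E)$, the set
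\[
Y = \left\{ [\varphi] \in \mathbb{P}(W) : \varphi \in W_I \subseteq \Hom(L_I, \Lambda^s E_I) \text{ is a monomial} \right\}
\]
is a closed algebraic subset of $\mathbb{P}(W)$ that maps onto $\CP$.
\end{proposition}

\begin{proof}
Choose one such subsheaf for each of these $I$. By Proposition \ref{prop:finite} for $V = \Lambda^s E$, infinitely many of their determinants have the same first Chern class. By Lemma \ref{lem:classes}, this class is invariant and comes from a line bundle $L$ on $\Tw(M)$. We thus have monomials $L_I \to \Lambda^s E_I$ for infinitely many $I$, and Theorem \ref{thm:grauert} shows that $Y$ has infinite image in $\CP$.

For each $m \in M$, evaluation at the points $(m,I)$ is a holomorphic bundle map
\[
W \longrightarrow (L^* \otimes \Lambda^s E)|_{\{m\} \times \CP}.
\]
Pulling back the Pl\"ucker equations by this map defines a closed analytic subset $Y_m \subseteq \mathbb{P}(W)$, which is algebraic by Chow's theorem. Hence $Y = \bigcap_m Y_m$ is closed and algebraic. Its image in $\CP$ is Zariski closed and infinite, so it is all of $\CP$.
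\end{proof}

\begin{remark}
Although we shall not need it, the Zariski openness of fibrewise stability and semi-stability (Theorem 3.2 in \cite{Tomberg}) follows as well. Classes of positive degree are not invariant, so by Proposition \ref{prop:finite} and Lemma \ref{lem:classes}(i), all but finitely many $E_I$ are semi-stable. If infinitely many $E_I$ are not stable, Proposition \ref{prop:Y} gives some $s < \rk E$ and a monomial $\varphi : L_I \to \Lambda^s E_I$ for every $I$. The saturation $\mathcal{F}$ of the image of $\widehat{\varphi}$ is a subbundle outside codimension two, so $\varphi$ factors through $\det \mathcal{F}$ by Hartogs' theorem. Thus $\deg \mathcal{F} \ge \deg L_I = 0$, and no $E_I$ is stable.
\end{remark}

\section{Fibrewise splitting and stability of irreducible bundles} \label{sect:main}

The following statement contains Theorem 4.1 of \cite{Tomberg}, together with its extension to prime rank in \cite{BT}.

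\begin{theorem} \label{thm:main}
Suppose that $M$ is a compact simply connected hyperk\"ahler manifold and that $E$ is a holomorphic vector bundle of rank $r$ on $\Tw(M)$.
\begin{enumerate}
\item[(a)] Generic fibrewise stability of $E$ implies that $E$ is irreducible.
\item[(b)] Conversely, let $E$ be irreducible. If $r$ is prime (for instance $r = 2$ or $3$), or if $E_I$ is simple for at least one $I \in \CP$, then $E$ is generically fibrewise stable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the forward implication]
This is the argument of \cite{KV}. Suppose that $\mathcal{F} \subset E$ has $0 < \rk \mathcal{F} < r$. Then $\mathcal{F}$ is a subbundle outside a proper closed analytic subset of $\Tw(M)$. Choose $I \in S_0$ such that $E_I$ is stable and $M_I$ is not contained in this subset. The image of $\mathcal{F}|_{M_I} \to E_I$ has the same rank as $\mathcal{F}$. Both this image and $E_I$ have degree zero by Lemma \ref{lem:classes}(iii), contradicting stability.
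\end{proof}

For the converse, a section of $Y \to \CP$ would give a subsheaf of $E$ of rank $s$, but there need not be one. It turns out that a section of the fibrewise linear span of $Y$ is enough, and this always exists.

\begin{lemma} \label{lem:trace}
Let $W$ be a vector bundle on $\CP$, and let $Y \subseteq \mathbb{P}(W)$ be a closed algebraic subset that maps onto $\CP$. Then $W$ has a nonzero rational section $w$ such that, for all but finitely many $I$, the value $w(I)$ is a sum of nonzero vectors $\varphi_j \in W_I$ with $[\varphi_j] \in Y$.
\end{lemma}

\begin{proof}
Take an irreducible component of $Y$ that maps onto $\CP$. If its dimension exceeds one, all its fibres have positive dimension, so a proper hyperplane section of it still maps onto $\CP$. Repeating this, we find an irreducible curve in $Y$ that maps onto $\CP$. Its normalization is a branched cover $f : X \to \CP$, with a tautological line subbundle $K \subseteq f^*W$ whose fibres are points of $Y$.

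Let $\{x_1, \dots, x_d\}$ be an unramified fibre of $f$. Choose a rational section $\kappa$ of $K$ that is regular and nonzero at $x_1$ and vanishes at $x_2, \dots, x_d$. Away from the branch values of $f$ and the images of the poles of $\kappa$, put
\[
w(I) = \sum_{f(x) = I} \kappa(x) \in W_I.
\]
In a rational frame of $W$, the coordinates of $w$ are the traces of those of $\kappa$ for the field extension $\mathbb{C}(X)/\mathbb{C}(\CP)$. So $w$ is rational. It is nonzero because $w(f(x_1)) = \kappa(x_1)$. Discarding the zero terms of the sum gives the required expression.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm:main}]
Let $s$ be the least positive integer such that, for infinitely many $I$, the bundle $E_I$ has a subsheaf of rank $s$ and nonnegative degree. By \eqref{eq:degree}, we have $s \le r$, with equality precisely when $E$ is generically fibrewise stable.

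\subsection*{Step 1}
We first show that subsheaves of rank $s$ generically span $E_I$. Take $L$, $W$ and $Y$ from Proposition \ref{prop:Y}, take $w$ from Lemma \ref{lem:trace}, and let $D$ be the polar divisor of $w$. Then $w$ defines a nonzero morphism
\[
\psi : L \otimes \pi^*\mathcal{O}_{\CP}(-D) \longrightarrow \Lambda^s E
\]
on $\Tw(M)$, whose restriction to $M_I$ is $w(I)$ for $I$ outside $D$. The image of the contraction $\widehat{\psi}$ is a nonzero subsheaf of $E$. Since $E$ is irreducible, this image has rank $r$. Thus $\widehat{\psi}$ is surjective outside a proper closed analytic subset of $\Tw(M)$, and this subset contains only finitely many fibres.

For all but finitely many $I \in S_0$, the following statements therefore hold.
\begin{enumerate}
\item[(i)] $w(I) = \varphi_1 + \dots + \varphi_p$ for some monomials $\varphi_j : L_I \to \Lambda^s E_I$.
\item[(ii)] The image of $\widehat{w(I)} = \widehat{\varphi}_1 + \dots + \widehat{\varphi}_p$ has rank $r$.
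\item[(iii)] Every nonzero subsheaf of $E_I$ has rank at least $s$.
\end{enumerate}
Here (iii) comes from the minimality of $s$, because all subsheaves of $E_I$ have degree zero when $I \in S_0$. Fix any such $I$, and let $\mathcal{F}_j \subseteq E_I$ be the image of $\widehat{\varphi}_j$. Each $\mathcal{F}_j$ has rank $s$, and $\mathcal{F}_1 + \dots + \mathcal{F}_p$ has rank $r$ by (ii).

\subsection*{Step 2}
Next we split $E_I$. Choose a maximal subfamily of the $\mathcal{F}_j$ whose sum is direct, and renumber so that this sum is $\mathcal{G} = \mathcal{F}_1 \oplus \dots \oplus \mathcal{F}_k$. By maximality, $\mathcal{F}_j \cap \mathcal{G} \ne 0$ for every $j$. By (iii) this intersection has rank $s$, so $\mathcal{F}_j$ is contained in $\mathcal{G}$ at a general point of $M_I$. It follows that $\mathcal{G}$ has rank $r$. Hence $r = ks$, and the morphism of line bundles
\[
\varphi_1 \wedge \dots \wedge \varphi_k : L_I^{\otimes k} \longrightarrow \Lambda^r E_I
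\]
is nonzero. By Lemma \ref{lem:classes}(iii), it vanishes nowhere. In particular, none of $\varphi_1, \dots, \varphi_k$ has a zero, so $\mathcal{F}_1, \dots, \mathcal{F}_k$ are subbundles. Their fibres are independent at every point, again because the product does not vanish. We have shown that
\begin{equation} \label{eq:split}
E_I = \mathcal{F}_1 \oplus \dots \oplus \mathcal{F}_k, \qquad \rk \mathcal{F}_j = s, \qquad k = r/s,
\end{equation}
for all but finitely many $I \in S_0$.

\subsection*{Step 3}
So far we have used only the irreducibility of $E$. Suppose that $r$ is prime. Since $s$ divides $r$, it equals $1$ or $r$. If $s = 1$, the image of $\psi$ is a subsheaf of $E$ of rank one, which is impossible. Hence $s = r$.

Suppose instead that $E$ is simple on some fibre. As noted after Theorem \ref{thm:grauert}, it is then simple on all but finitely many fibres, and so on one where \eqref{eq:split} holds. There the projection onto $\mathcal{F}_1$ must be a scalar. Hence $k = 1$, and again $s = r$. In both cases $E$ is generically fibrewise stable.
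\end{proof}

\end{document}
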